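# Recovering Lattice Codes Block by Block, with One Syndrome Round per Gate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faulty syndrome measurements force the recovery algorithm for a lattice code to postpone its decisions. Transversal gates meanwhile copy the undecided errors into exponentially many other blocks. We show that each block can nevertheless be recovered on its own. For $k\times k$ toric or planar codes, our algorithm keeps $O(k^{2+\delta})$ bits per block, runs in time polynomial in $k$ per round, and passes information between blocks only when a gate joins them. It has a constant accuracy threshold and a failure probability exponentially small in $k$, for every transversal circuit on encoded inputs, with a single noisy syndrome round after each layer of gates. The algorithm first reduces the problem to one on a circle, using a window of logarithmic depth, and then removes the remaining errors with a stack.

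## 1. Recovery Between Gates

A particle in Kitaev's toric code TOR$(k)$ [1] can be told from a measurement error, or "ghost," only by waiting. Dennis [2] built a recovery algorithm on this observation, pairing particles according to their separations and ages. For an idle block he obtained a failure probability of the form $(p/p_c)^{Kk^\beta}$, with $\beta=\log_3 2$. The exponent comes from Cantor-like error chains, and it is a real limitation of greedy pairing [3]. Minimum weight matching over about $k$ rounds gives $\beta=1$ [4].

A computer, however, should not have to wait. Suppose a layer of transversal C-NOTs is applied after every syndrome round. An error left undecided for $T$ rounds may then reach $2^T$ blocks. If $T^\beta$ faults can keep it undecided that long, with $\beta<1$, its improbability cannot offset its multiplication. Clustering proofs of thresholds accordingly assume polynomial growth of neighborhoods, and Yoshida, Lake and Yamasaki [3] leave long-range C-NOTs open.

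One round per gate is known to suffice if the blocks are decoded jointly. Zhou et al. [5] proved this with an inefficient algorithm. Cain et al. [6] proved it with matching, applied to the region swept out by a logical operator as it is propagated backward. That region can be most of the circuit. Serra-Peralta, Shaw and Terhal [7] found the same matching graph and proposed windowed versions, for which a threshold is conjectured. Even a window of $k$ rounds may involve exponentially many blocks. (See also [8] on decoding complexity with magic state injection.)

Algorithms that decode blocks separately and exchange messages have been studied numerically [9, 10]. Ref. [10] suggests about $k/4$ rounds between gates for demanding circuits. The strictly local algorithm of [11] has a proved threshold, with stretched exponential suppression, but performs C-NOTs by lattice surgery.

We will obtain the speed of joint decoding, and the exponent $\beta=1$, at a cost per block that does not grow with the circuit. The model is specified in Section 2.

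**Theorem.** *Fix $0<\delta\le1$. There are a constant $p_c>0$ and, for all sufficiently large $k$, a recovery algorithm with the following properties.*

1. *Each block keeps a record of $O(k^{2+\delta})$ bits and $O(k^\delta)$ block names.*
2. *In each round the record is updated in poly$(k)$ steps, using only the block's new syndrome, its old record, and the old record of the block with which it has just interacted.*
3. *For any transversal C-NOT circuit with one syndrome round per layer and $N$ block-rounds in all, and any error rate $p\le p_c$, the probability that some logical readout is wrong satisfies*

$$F\le 6kN\,(p/p_c)^{k/5760}.\tag{1}$$

Since about $k/2$ errors defeat any algorithm, the exponent is optimal up to a constant factor. We know of no earlier threshold proof for arbitrary circuits of this kind with circuit-independent cost per block. Our constants are very poor, and we claim no improvement in the numerical value of any threshold.

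The algorithm has two stages. The first disposes of all errors except rare bursts of order $\log k$ faults. What is left is so sparse that it can be projected onto a circle, where the second stage deals with it. We treat the circle first.

## 2. Lattice Codes in a Circuit

Sets of sites or edges will be added mod 2, and $\partial$ takes a chain of edges to its endpoints. For $x$-errors we use the dual lattice.

A *node* $v$ consists of a block, a round and an error type. Write $u\to v$, and call $u$ a parent of $v$, if the gate between two consecutive rounds carries errors from $u$ to $v$. Errors always persist in their own block. A C-NOT also copies $x$-errors from control to target, and $z$-errors from target to control. Thus every node has at most two parents and at most two children. Distance and connectedness among nodes will ignore the direction of the arrows.

For any family of sets $f=(f_v)$, define

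$$(\Delta f)_v=f_v+\sum_{u\to v}f_u .$$

The map $\Delta$ commutes with $\partial$, and it can be inverted round by round. Let $e_v$ be the fresh errors at $v$ and $g_v$ the ghosts. The accumulated error is $Y=\Delta^{-1}e$, and the measured syndrome is $\partial Y+g$. Applying $\Delta$ to the measurements gives the *detection events*

$$D=\partial e+\Delta g .\tag{2}$$

A *location* is a pair (edge, node) or (site, node) at which an error or ghost may occur. We assume only that any $s$ given locations are all faulty with probability at most $p^s$. Input blocks arrive in arbitrary encoded states, up to errors of this kind.

A block is read out by measuring all its qubits. This gives a node without ghosts, since a wrong outcome counts as a qubit error. The algorithm continues such a node by a *tail* of $2k$ imaginary rounds, in which the syndrome is simply repeated. These rounds contain no faults and take no physical time. An ideal final syndrome measurement can be treated in the same way.

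Corrections are kept in software. Recovery succeeds if, at the end $z$ of every tail, we know the parity of $Y_z$ on the support of each logical operator being read.

Let $\tau$ be the least multiple of 8 with $\tau\ge\delta\log_2k$, and put $\rho=40\tau$. We assume $k>18\rho$.

## 3. A Stack for the 1d Lattice Code

Replace the lattice by a circle with sites $0,\dots,k-1$, in which edge $i$ joins sites $i$ and $i+1$. Suppose we observe events

$$U=\partial\varepsilon+\Delta\gamma ,\tag{3}$$

where the errors $\varepsilon$ and ghosts $\gamma$ vanish on the last $k+1$ nodes of each tail. Suppose also that they are accounted for by a finite set of *sources*. A source $\alpha$ has a node $v_\alpha$ and an arc $S_\alpha$ of $2\rho$ edges. Every element of $\varepsilon_v$ or $\gamma_v$ must lie on $S_\alpha$ for some $\alpha$ with $\mathrm{dist}(v,v_\alpha)<\rho$. The algorithm does not know the sources.

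Each node holds a stack of *layers* $H_v(1),H_v(2),\dots$, which are sets of sites. It begins by adding its parents' stacks, layer by layer. It then does one of three things.

1. If $U_v\ne\emptyset$, it adds $U_v$ to layer 1. Put $h(v)=0$.
2. Otherwise, let $h=h(v)$ be the lowest layer that is nonempty in some parent, and remove the contents $P_v$ of layer $h$ from the summed stack. If $P_v$ has positive even size, it bounds two complementary chains. Let $c_v$ be the lowest-numbered edge of the shorter one, with ties broken arbitrarily. In every case add $P_v+\partial c_v$ to layer $h+1$.
3. If there is no such layer, it does nothing. Put $h(v)=\infty$.

The correction $c_v$ is empty unless specified above. Thus old evidence stands still while anything newer is pending, and a round corrects at most one edge.

**Claim.** *Either $\Delta^{-1}(\varepsilon+c)$ vanishes at the end of every tail, or for some $n\ge k/18\rho$ there is a connected set of at most $21\rho n$ nodes containing the nodes $v_\alpha$ of $n$ distinct sources.*

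The proof occupies the rest of this section and the next two.

Let $I_v(h)$ be the set added to layer $h$ in step 1 or 2, so that $I(1)=U$. It is empty unless $h(v)=h-1$. Let $c(h)$ be $c$ restricted to the nodes with $h(v)=h$. The rules give

$$\Delta H(h)=I(h)+I(h+1)+\partial c(h),\qquad H_v(j)=\emptyset\ \text{ for } j\le h(v).\tag{4}$$

Let $B_\alpha$ be the ball of nodes of radius $\rho$ about $v_\alpha$, and for $h\ge1$ put

$$V_h=\bigcup_\alpha B_\alpha\ \cup\ \{v: h(v)<h\}.$$

By (3), $V_1$ is just the union of the balls. An *$h$-cluster* is a connected component of $V_h$, and $h$ is its height. It is *live* if $I_v(h)\neq\emptyset$ at one of its nodes.

If $H_u(h)\ne\emptyset$, then $h(u)<h$, so $H_u(h)$ is the sum of $I_u(h)$ and the parents' layers $h$. Tracing this backward gives a fact we will use repeatedly.

(∗) *If $H_u(h)\ne\emptyset$, then $u$ lies in a live $h$-cluster $Q$, the set $H_u(h)$ is a sum of sets $I_w(h)$ with $w\in Q$, and the children of $u$ lie in $V_{h+1}$.*

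In particular, a node with finite $h(v)=h\ge 1$ has a parent in a live $h$-cluster.

The *lineage* of an $h$-cluster $Q$ consists of $Q$ and the lineages of the live $(h-1)$-clusters inside it. Let $\ell(Q)$ be the number of clusters in the lineage. The *core* of $Q$ is the set of sources whose balls lie in the 1-clusters of its lineage, and $n(Q)$ is its size. By (∗), a live $h$-cluster has a nonempty core and $\ell(Q)\ge h$.

Call $Q$ *large* if $n(Q)\ge k/18\rho$. Let $h^*$ be the least height of a large cluster, with $h^*=\infty$ if there is none.

## 4. The Damage Done by a Cluster

To each cluster $Q$ of height $h<h^*$ we assign a set $\Gamma(Q)$ of edges of the circle. We also assign families $\varepsilon^Q,\gamma^Q$, vanishing outside $Q$, such that

$$\partial\varepsilon^Q+\Delta\gamma^Q=I(h)|_Q,\qquad \varepsilon^Q_v\subseteq\Gamma(Q).\tag{5}$$

These are the errors and ghosts as seen from layer $h$. The *components* of an edge set will be the maximal arcs of sites that it connects, isolated sites included.

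For a 1-cluster, let $\Gamma(Q)$ be the union of its arcs $S_\alpha$, and restrict $\varepsilon,\gamma$ to $Q$. Then (5) follows from (3), since a node with ghosts lies in the same ball as its children.

For an $(h+1)$-cluster $Q'$, take unions and sums over the live $h$-clusters $Q$ inside it:

$$\Gamma_0=\bigcup_Q\Gamma(Q),\qquad \Gamma(Q')=\Gamma_0\cup\bigcup_{v\in Q'}c_v(h),$$

$$\varepsilon^{Q'}=\sum_Q\varepsilon^Q+c(h)|_{Q'},\qquad \gamma^{Q'}=\sum_Q\gamma^Q+H(h)|_{Q'}.$$

By (∗), restriction to $Q'$ commutes with $\Delta$ on $H(h)$. Hence (5) follows from (4).

One further step is taken at every height. A *strand* of an $h$-cluster $Q$ is a component $C$ of $\Gamma(Q)$ on which some $I_v(h)$, $v\in Q$, is odd. If $Q$ has no strand, each $I_v(h)$ bounds a chain $\xi_v\subseteq\Gamma(Q)$. We then *reset* $Q$, replacing $(\Gamma(Q),\varepsilon^Q,\gamma^Q)$ by $(\bigcup_v\xi_v,\ \xi,\ 0)$. The discarded part $\eta=\varepsilon^Q+\xi$ satisfies

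$$\partial\eta=\Delta\gamma^Q,\tag{6}$$

with $\varepsilon^Q$ and $\gamma^Q$ taken before the reset. A cluster that is not live is reset to nothing.

### Counting strands

We first show that *the clusters in the lineage of $Q$ have at most $2\rho\,n(Q)$ strands altogether.*

Let $C$ be a strand of an $h$-cluster $R$ in this lineage. Say it is *born* in the earliest round $t$ in which some $I_v(h)$, $v\in R$, is odd on $C$, and fix such a $v$. Since $\partial\varepsilon^R$ is even on $C$, equation (5) shows that $\gamma^R$ is even on $C$ before round $t$, and that $\gamma^R_v$ is odd on $C$.

Now $h(v)=h-1$, so layers $1,\dots,h-1$ at $v$ are empty and have contributed nothing to $\gamma^R_v$. Descending one height at a time, we find that $v$ lies in clusters $R_1\subseteq\dots\subseteq R_h=R$ of the lineage. None of them was reset, and $\gamma_v^{R_j}=\gamma_v$ for each $j$. The sets $\Gamma(R_j)$ are therefore nested, and we can choose components $C_1\subseteq\dots\subseteq C_h=C$ on each of which $\gamma_v$ is odd.

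For $j<h$ we have $I_v(j)=\emptyset$. By (5), $\gamma^{R_j}$ must already be odd on $C_j$ at a parent of $v$. Hence $C_j$ is a strand of $R_j$ born before round $t$.

Pick a site of $\gamma_v$ in $C_1$ and a source $\alpha$ accounting for it. Then $B_\alpha\subseteq R_1$, and $S_\alpha$ lies in $C_1$. Charge the strand to the pair $(\alpha,t)$.

At each height there is only one cluster containing $B_\alpha$, and at most one of its components contains $S_\alpha$. So any other strand of height at most $h$ charged to $\alpha$ is one of the $C_j$ with $j<h$, and was born earlier. No pair is therefore charged twice. Since $\alpha$ is in the core of $Q$, and $t$ differs from the round of $v_\alpha$ by less than $\rho$, the count follows.

### Counting edges

Let $Q'$ be an $(h+1)$-cluster with a nonempty core, whose live $h$-clusters have $s_0$ strands in all. We show that, provided $|\Gamma_0|<k/2$,

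$$|\Gamma(Q')|\le|\Gamma_0|-1+3s_0\tag{7}$$

after any reset.

Suppose first that $s_0=0$. All the live $h$-clusters were reset, so by (∗) each $P_v$ with $v\in Q'$ and $h(v)=h$ bounds a chain $\zeta_v\subseteq\Gamma_0$. This is the shorter of its two chains. Thus $c_v$ is the lowest edge of $\zeta_v$, if it has any, and $I_v(h+1)=\partial(\zeta_v+c_v)$. The cluster $Q'$ is reset, and none of the chains $\zeta_v+c_v$ contains the lowest edge of $\Gamma_0$. That edge exists because there is a live $h$-cluster. This proves (7) in the first case.

Suppose now that $s_0\ge1$, and let $c_v(h)$ be an edge $f$ outside $\Gamma_0$. Unless $f$ is the lowest edge outside $\Gamma_0$, let $f'$ be the next lower such edge. The sites $f'+1,\dots,f$ form a component of $\Gamma_0$. The chain selected by the algorithm contains $f$ but not $f'$, so $P_v$ is odd on this component. By (∗) the component contains one of the $s_0$ strands. Different $f$ give different components. So at most $s_0+1\le 3s_0-1$ edges are added, and (7) holds again.

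Let $s(Q)$ count the strands in the lineage of $Q$, excluding those of $Q$ itself. For every cluster of height below $h^*$ with a nonempty core, we now have

$$|\Gamma(Q)|+\ell(Q)\ \le\ 3\rho\,n(Q)+3s(Q)\ \le\ 9\rho\,n(Q)\ <\ k/2 .\tag{8}$$

This is clear at height 1. At greater heights, (8) for the live subclusters gives $|\Gamma_0|<k/2$, and adding (7) completes the induction. Even before a reset, $|\Gamma(Q)|\le 11\rho\,n(Q)+1<k$. So $\Gamma(Q)$ is never the whole circle.

### Recovery when no cluster is large

Suppose $h^*=\infty$. By (8), no cluster of height $k/2$ or more is live, so no layer that high is ever occupied. On the last $k$ nodes of a tail $U$ vanishes, and the lowest occupied layer rises in each round. The stack at the end $z$ is therefore empty. Since $\gamma_z$ is also empty, every $\gamma^Q_z$ is empty.

Each piece of $\varepsilon+c$ is passed up through live clusters until it is discarded. Hence $\varepsilon+c$ is the sum of all the discarded parts $\eta$. By (6), $(\Delta^{-1}\eta)_z$ has boundary $\gamma_z^Q=\emptyset$. It also lies in a proper subset of the circle, so it vanishes. This is the first alternative of the Claim.

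## 5. Connecting the Sources

Suppose instead that $Q^*$ is a large cluster of height $h^*$. It may contain exponentially many nodes, and we need a thin connected subset. We use the pruning argument of Goemans and Williamson [12].

Starting from $Q^*$, we descend one height at a time. At each height we keep some clusters, and some single nodes outside all clusters of that height, with connected union. To pass from height $h+1$ to height $h$, let $L_h$ be the set of all live $h$-clusters inside the kept $(h+1)$-clusters.

The kept $(h+1)$-clusters divide into members of $L_h$, other $h$-clusters, and nodes of $V_{h+1}\setminus V_h$. Attach each node of the last kind to a member of $L_h$ containing one of its parents. Contract every $h$-cluster, with its attached nodes, to a point. Together with the single nodes already kept, these points form a connected graph.

Take a spanning tree of this graph, and delete leaves outside $L_h$ until none remain. All remaining vertices outside $L_h$ have degree at least 2, so the degrees of the members of $L_h$ sum to less than $2|L_h|$. Keep the surviving clusters and single nodes, together with the attached nodes at the ends of surviving tree edges. The union is still connected, and at most $2|L_h|$ single nodes have been added.

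At the bottom, let $n$ be the number of sources in the kept 1-clusters. A live subcluster of a kept cluster is never dropped, so $n\ge n(Q^*)\ge k/18\rho$.

Every member of any $L_h$ belongs to the lineage either of a member of $L_{h^*-1}$ or of a kept cluster of height below $h^*$ that is not live. The cores of these clusters are disjoint, since a source leaves all cores once its cluster fails to be live. They all consist of sources counted in $n$. By (8), $\sum_h|L_h|\le9\rho n$, so there are at most $18\rho n$ single nodes.

Finally, prune a spanning tree of the $n$ balls and the single nodes in the same way. The balls then have total degree less than $2n$. Replace each ball by its center, together with a path of length at most $\rho$ for each incident tree edge. The result is connected and has at most $18\rho n+n+2\rho n\le21\rho n$ nodes. This proves the Claim. ∎

## 6. Reduction from 2d to 1d

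We return to the torus and the events (2). Call two locations *adjacent* if they affect a common detector $(x,v)$. A detector is affected by at most 7 locations, and a location affects at most 3 detectors. So a location has at most 18 neighbors. Adjacent locations are within distance 2 as nodes and within distance 1 on the lattice.

A *burst* is a connected set of at most $7\tau$ locations, at least $\tau/8$ of which are faulty. We will use two matchings to remove everything that is not near a burst. The first repairs the syndrome, in the spirit of single-shot error correction [13], using the graph of [6, 7]. The second acts as a pre-decoder [14].

### Repairing the syndrome

The *window* of $v$ consists of the nodes $u$, fewer than $\tau$ rounds earlier, from which there is an odd number of directed paths to $v$. It includes $v$. Its detectors are the vertices of a graph whose edges are the locations affecting them.

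To see that this is a graph, take a node $u$ between 1 and $\tau-1$ rounds before $v$. Its number of paths to $v$ is the sum of its children's numbers. So an even number of $u$ and its children lie in the window, and a ghost at $u$ affects 0 or 2 window detectors. It also follows that each window node other than $v$ has exactly one child in the window.

Ghosts at $v$ affect one window detector, and we call them *top* half-edges. Any other half-edges are ghosts $\tau$ rounds earlier.

The algorithm finds a smallest set $M$ of edges and half-edges reproducing $D$ on the window. It lets $\hat g_v$ be the set of sites of the top half-edges in $M$.

Let $E$ be the true faults in this graph. Decompose $E+M$ into edge-disjoint trails, each either closed or ending in two half-edges. By minimality, at least half the edges of each trail are in $E$.

Consider a trail starting from a top half-edge, and call it *short* if it has at most $\tau$ edges. A short trail cannot reach the other half-edges, so it also ends at the top. Its shadow on the lattice is a chain joining its two end sites. Let $a_v$ be the sum of these shadows, and let $\gamma_v$ be the set of top ends of the remaining trails. Then

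$$g_v+\hat g_v=\partial a_v+\gamma_v .\tag{9}$$

*Every element of $\gamma_v$ lies in a burst.* If its trail has at most $2\tau$ edges, the trail contains more than $\tau/2$ faults and is a burst. Otherwise let $\pi$ be its first $2\tau$ edges. From the end of $\pi$ we can leave through the top in at most $\tau$ edges, by following children in the window. Adding $\pi$ and this exit path to $M$ gives another admissible set. So $|M\cap\pi|\le|E\cap\pi|+\tau$, and $\pi$ contains at least $\tau/2$ faults.

### Removing short chains

Put $y=e+\Delta a$. By (2) and (9),

$$D+\Delta\hat g=\partial y+\Delta\gamma .$$

At each node the algorithm chooses a chain $b_v$ and a set of sites $U_v$ minimizing $|b_v|+\tau|U_v|$, subject to

$$\partial b_v+U_v=(D+\Delta\hat g)_v .$$

Decompose $y_v+b_v$ into edge-disjoint loops and trails, the trails pairing up the sites of $U_v+(\Delta\gamma)_v$. Delete the loops shorter than $4\tau$, and call the remainder $\varepsilon_v$. Then $U=\partial\varepsilon+\Delta\gamma$.

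*Every edge of $\varepsilon_v$ is within $4\tau$ steps of a burst.* For any segment $\pi$ of a loop or trail, compare $(b_v,U_v)$ with $(b_v+\pi,\,U_v+\partial\pi)$. Minimality gives

$$|b_v\cap\pi|\le|y_v\cap\pi|+2\tau .$$

If both ends of $\pi$ are in $U_v$, the same holds with $-2\tau$ in place of $+2\tau$. So a segment of length $4\tau$ contains at least $\tau$ edges of $y_v$, and so does a shorter trail with both ends in $U_v$. Any other shorter trail ends next to an element of $\gamma$, which lies in a burst.

It remains to show that a segment $\pi$ with $|\pi|\le4\tau$ and $|y_v\cap\pi|\ge\tau$ lies in a burst. The chain $y_v$ is a sum of at most four terms, so one of them contains at least $\tau/4$ edges of $\pi$. If that term is $e_v$, then $\pi$ is itself a burst.

Otherwise the term is $a_u$, where $u$ is $v$ or one of its parents. Collect short trails from the window of $u$ whose shadows meet $\pi$, stopping when their total length first reaches $\tau/4$. That length is at most $5\tau/4$. The trails are edge-disjoint, so they contain at least $\tau/8$ faults.

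Each of these trails contains a location $(f,w)$ with $f\in\pi$. Join it to $\pi$ through the ghost locations at one endpoint of $f$, along a directed path from $w$ to $u$. This takes no more locations than the trail has, since the trail itself descends from $u$ to $w$. The resulting connected set has at most $4\tau+5\tau/2<7\tau$ locations, and is a burst.

### Projecting onto a circle

Choose a maximal family of pairwise disjoint bursts, and a base location in each. These bursts will be our sources. Every burst meets one of them, so every element of $\varepsilon$ or $\gamma$ is within $4\tau+7\tau+7\tau=18\tau$ steps of a base location. Its node is then within $36\tau<\rho$ of the base node, and its position is within $18\tau$ of the base position.

Now sum mod 2 over one lattice coordinate. (Row and column parities are used for a different purpose in [15].) This projection, written with a bar, takes sites and chains on the torus to sites and chains on the circle. It commutes with $\partial$ and $\Delta$, and it kills every loop shorter than $k$.

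The windows of the last $k+2$ nodes of a tail contain no faults, so $a$, $\gamma$ and $\varepsilon$ vanish on the last $k+1$. Thus $\bar U=\partial\bar\varepsilon+\Delta\bar\gamma$ satisfies all the hypotheses of Section 3.

The algorithm feeds $\bar U$ to the stack and maintains the estimate $\Phi=\Delta^{-1}(\bar b+c)$. We have

$$\Delta(\bar Y+\bar a+\Phi)=\bar y+\bar b+c=\bar\varepsilon+c .$$

Under the first alternative of the Claim, therefore, $\Phi_z=\bar Y_z$. Any one edge of $\bar Y_z$ records the parity of the errors crossing a cut of the torus, which is the flip of the logical operator supported on that cut. A second stack does the same for the other lattice direction.

## 7. The Failure Probability

Both projections use the same bursts as sources. So failure implies that, for some $n\ge k/720\tau$, a connected set of at most $840\tau n$ nodes contains the bases of $n$ disjoint bursts. We count these configurations.

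There are at most $2N(2k+1)\le6kN$ nodes, tails included. A connected set of at most $s$ nodes is traced out by a walk of $2s$ steps, if pauses are allowed. This gives at most $6kN\cdot5^{1680\tau n}$ sets.

Each node has $3k^2$ locations, so the bases can be chosen in at most

$$\binom{2520\tau k^2 n}{n}\le(2520\,\mathrm e\,\tau k^2)^n$$

ways. Given its base, a burst can be chosen in at most $19^{14\tau}$ ways, and $\tau/8$ of its locations in at most $2^{7\tau}$ ways. The bursts are disjoint, so all the chosen locations are faulty with probability at most $p^{\tau n/8}$. Hence

$$F\le6kN\sum_{n\ge k/720\tau}\Big[\,5^{1680\tau}\cdot2520\,\mathrm e\,\tau k^2\cdot19^{14\tau}\,2^{7\tau}\,p^{\tau/8}\Big]^n .$$

The factor $k^2$ is the price of projecting, since bursts anywhere on the torus may interfere on the circle. The logarithmic window pays for it, because $k^2\le4^{\tau/\delta}$. Using $\tau\ge8$, the bracket is at most $\frac12(p/p_c)^{\tau/8}$ with

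$$p_c=\exp(-22400-16/\delta).$$

For $p\le p_c$ the sum is at most $(p/p_c)^{k/5760}$, which is (1).

As for resources, a node has $O(2^\tau)=O(k^\delta)$ ancestors in the last $\tau$ rounds. Its record holds their names, connections and detection events, together with $\hat g_v$, the two estimates $\Phi_v$ and the two stacks. Layers above $k$ may be dropped, since they are empty unless some cluster is large. The record therefore has $O(k^{2+\delta})$ bits apart from the names, and it is computed from the parents' records and the new syndrome.

Both minimizations of Section 6 become minimum weight $T$-join problems once an extra vertex is added to receive the half-edges or the unmatched sites. These are solvable in polynomial time [16]. This completes the proof of the Theorem. ∎

## 8. Planar Codes and Adaptive Circuits

The Theorem also holds for the unrotated planar code of distance $k$ [17], with the following changes.

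In Section 6, qubits on the two boundaries become half-edges. A short trail from the top may now end on a boundary, and (9) is unchanged. In the second matching, trails shorter than $4\tau$ from boundary to boundary are deleted along with the short loops. A trail from $U_v$ to a boundary still contains at least $\tau$ edges of $y_v$, by the same comparison.

To project, identify both boundaries with site 0 of the circle, and send a site in column $i$ to the pair $\{0,i\}$. This commutes with $\partial$ and makes every layer even. In Section 4, count only components that avoid site 0 as strands. Resets remain possible, since a set of even size that is even on all other components is even on the last. The component $f'+1,\dots,f$ used for (7) avoids site 0, and ghosts at site 0 are never charged. The rest of the proof is the same.

The planar code also has fold-transversal Hadamard and phase gates [18]. Identify the dual lattice with the lattice by the fold. The Hadamard then exchanges the two nodes of a block, and the phase gate makes the $x$-node a parent of both. Nodes still have at most two parents and two children, so (1) covers all these Clifford circuits.

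C-NOTs and phase gates in a fixed layout may also be switched on or off, and readout bases chosen, according to earlier decoded outcomes. The realized graph is then a subgraph of the one with every such gate on, and the count of Section 7 can be made once in that larger graph. With magic states as inputs, this gives universal computation at one syndrome round per layer.

Some limitations remain. We assume encoded inputs, so we do not obtain the one-round preparation of stabilizer states that joint decoding allows [5, 6]. The classical processing is taken to be reliable and able to keep pace with the rounds, and it is global within each block. We have run no simulations, and we do not know the true threshold of the algorithm.
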